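\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Int}{int}

\title[Knots with the same trace in every concordance class]
{Infinitely many knots with the same trace in every concordance class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every knot in $S^3$ is concordant to a hyperbolic knot $K$ which, for every integer $n$, has the same $n$-trace as infinitely many other knots. These knots are hyperbolic and concordant to $K$, and their volumes are bounded independently of $n$. This extends a theorem of Abe, Jong, Luecke and Osoinach, whose examples have slice genus at most one. For a single framing, the construction works in every closed oriented $3$-manifold and every concordance class of framed knots.
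\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Attaching a $2$-handle to $B^4$ along a knot $K\subset S^3$ with framing $n$ produces the \emph{$n$-trace} $X_K(n)$, whose boundary is the $n$-surgery $M_K(n)$. Neither manifold determines $K$. In Problem 3.6(D) of \cite{Kirby}, Clark asked whether one $3$-manifold can be $n$-surgery on infinitely many knots. Osoinach \cite{Osoinach} gave examples with $n=0$ by twisting along an annulus, and Teragaito \cite{Teragaito} gave examples with $n=4$. For $n\in\{0,\pm4\}$, Abe, Jong, Omae and Takeuchi \cite{AJOT} used the same method to obtain infinitely many knots with a common $n$-trace.

Abe, Jong, Luecke and Osoinach \cite{AJLO} treated all $n$, by means of two families. The first contains infinitely many hyperbolic knots of bounded volume with the same $n$-surgery, and they ask whether its $n$-traces agree. The second proves their main theorem: for every $n$, infinitely many knots have the same $n$-trace. The knots in the second family are band sums of the two components of a Hopf link, so they have slice genus at most one.

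Baker, Kegel and Motegi \cite{BKM} went further in two separate directions. Using the second family, they found a single knot that shares its $n$-trace with infinitely many knots for every $n$. Again the slice genus is at most one. They also showed that every concordance class contains a knot that shares each of its traces with at least one other knot. Kegel and Motegi \cite{KM} added that, for $n\ne0$, the other knot may be taken in a different concordance class.

We obtain infinite families in every concordance class, for all $n$ at once, and with bounded volume. Throughout, concordances are smooth and $\approx$ denotes orientation-preserving diffeomorphism.

\begin{thm}\label{thm:main}
For every knot $J$ in $S^3$ there are a hyperbolic knot $K$ concordant to $J$ and a constant $v$ with the following property. For every $n\in\Z$ there are infinitely many distinct knots $K'$ such that
\[ X_{K'}(n)\approx X_K(n), \]
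$K'$ is concordant to $J$, and $K'$ is hyperbolic of volume at most $v$.
\end{thm}

In particular, for every $n$ and every $g\ge0$, infinitely many hyperbolic knots of slice genus exactly $g$ have the same $n$-trace.

The main step concerns one framing at a time, and it is valid in any $3$-manifold. For a framed knot $J$ in a closed, connected, oriented $3$-manifold $N$, let $W(J)$ be the result of attaching a $2$-handle to $N\times[0,1]$ along $J\times\{1\}$.

\begin{thm}\label{thm:general}
For every such $N$ and $J$ there are framed knots $\kappa_m\subset N$, $m\in\Z$, with the following properties.
\begin{enumerate}
\item Each $\kappa_m$ is obtained from $J$ by a framed concordance having only births and saddles.
\item $W(\kappa_m)\approx W(\kappa_0)$ for all $m$, by a diffeomorphism that is the identity on $N\times\{0\}$.
\item For large $|m|$ the knots $\kappa_m$ are hyperbolic, and their volumes form a bounded infinite set.
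\item The common result of surgery on the $\kappa_m$ is hyperbolic.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:general} is proved in Section~\ref{sec:one}. As in the first family of \cite{AJLO}, the knots arise by annulus twisting from a curve on a twice-punctured Klein bottle. The new ingredient is to place the Klein bottle in a thickened genus one Seifert surface of a slice knot. We carve out the slice disk, in the manner of Akbulut \cite{Akbulut}. The annulus twist then splits into two disk twists, whose effects cancel, and the square of a sphere twist. (For another $4$-dimensional view of annulus twists, see \cite{Nakamura}.) Hyperbolicity comes from a theorem of Myers \cite{Myers} and requires no computer calculation.

In Section~\ref{sec:all} we deduce Theorem~\ref{thm:main} by cancelling one $1$-handle in two ways. This device comes from work on dualizable patterns and RBG links \cite{Brakes,BM,MP,Piccirillo}, and it is also used in \cite{BKM,KM}.

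\section{The family for a single framing}\label{sec:one}

We first describe the knots $\kappa_m$ in a genus two handlebody, and then embed the handlebody in $N$. The remaining subsections treat concordance, traces and hyperbolicity in turn.

\subsection{Construction of the knots}\label{ssec:construction}

Put $\T=\R/\Z$ and $I=[0,1]$, and give $R=\T^2\times I$ the coordinates $(x,y,z)$. Let $\Delta\subset\T^2$ be the disk of radius $\varepsilon=1/100$ about the origin, and set
\[ \Sigma=\T^2\setminus\Int\Delta,\qquad H=\Sigma\times I\subset R. \]
The punctured torus $\Sigma$ contains the circles $a=\{x=\frac12\}$ and $b=\{y=\frac12\}$. The curves
\[ l_1=a\times\{0\},\qquad l_2=a\times\{1\},\qquad k=\partial\Sigma\times\{\tfrac12\} \]
cut $\partial H$ into two pairs of pants $G_1$ and $G_2$, with $G_i$ adjacent to $l_i$.

The annulus
\[ A=\{x=\tfrac12+2z\}\subset R \]
has boundary $l_1\cup l_2$, and we use $(y,z)$ as coordinates on it. It meets $\Delta\times I$ in two small disks $\Delta_1$ and $\Delta_2$, centered at $(0,\frac14)$ and $(0,\frac34)$. Let $\kappa\subset A$ be the closed curve covered by the polygonal path in $\R\times I$ with successive vertices
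\[ (-\tfrac14,\tfrac18),\quad(\tfrac14,\tfrac18),\quad(-\tfrac14,\tfrac78),\quad(\tfrac14,\tfrac78),\quad(\tfrac34,\tfrac18). \]
See Figure~\ref{fig:A}. This curve is a core of $A$. It cuts $A\cap H$ into two pairs of pants $\Pi_1$ and $\Pi_2$, where
\[ \partial\Pi_1=l_1\cup\kappa\cup\partial\Delta_2,\qquad \partial\Pi_2=l_2\cup\kappa\cup\partial\Delta_1. \]

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=8cm,y=4.6cm]
\draw (-.5,0)--(.5,0) node[right]{$l_1$};
\draw (-.5,1)--(.5,1) node[right]{$l_2$};
\draw[dotted] (-.5,0)--(-.5,1);
\draw[dotted] (.5,0)--(.5,1);
\draw[dashed] (-.5,.25)--(.5,.25) node[right]{$z=\frac14$};
\draw[dashed] (-.5,.75)--(.5,.75) node[right]{$z=\frac34$};
\draw[very thick] (-.5,.5)--(-.25,.125)--(.25,.125)--(-.25,.875)--(.25,.875)--(.5,.5) node[right]{$\kappa$};
\filldraw[fill=white] (0,.25) circle (5pt);
\filldraw[fill=white] (0,.75) circle (5pt);
\node at (-.07,.34){$\Delta_1$};
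\node at (.07,.66){$\Delta_2$};
\node at (.3,.42){$\Pi_1$};
\node at (-.3,.58){$\Pi_2$};
\end{tikzpicture}
\caption{The curve $\kappa$ on $A$. The dotted sides are identified.}
\label{fig:A}
\end{figure}

Fix a smooth degree one map $\phi\colon\T\to\T$ that vanishes outside a short interval about $\frac12$. The diffeomorphism
\[ f_m(x,y,z)=(x,\,y+m\phi(x),\,z) \]
is the $m$-fold twist of $R$ along the annulus $a\times I$. It preserves $A$ and $H$, and it is the identity near $\Delta\times I$. We set
\[ \kappa_m=f_m(\kappa)\subset\Int H \]
and give this knot the framing induced by $A$.

\begin{defn}
An embedding of $H$ in $N$ is \emph{adapted} to $J$ if the link $l_1\cup(b\times\{1\})$, framed by $\partial H$, is isotopic to $J\cup U$. Here $U$ is a $0$-framed unknot in a ball disjoint from $J$.

The embedding is \emph{excellent} if its exterior $E_H=N\setminus\Int H$ is irreducible and $\partial$-irreducible, contains no incompressible torus, and every properly embedded incompressible annulus in $E_H$ is $\partial$-parallel.
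\end{defn}

\begin{lem}\label{lem:exist}
There is an excellent embedding adapted to $J$.
\end{lem}

\begin{proof}
By \cite[Theorem 1.1]{Myers}, a properly embedded arc in a compact, connected, orientable $3$-manifold with no spheres in its boundary is homotopic rel endpoints to an arc whose exterior is irreducible, $\partial$-irreducible, atoroidal and anannular. Apply this in the exterior of $J\cup U$ to obtain such an arc $\tau$ from $J$ to $U$.

The handlebody $H$ is a regular neighborhood of the graph formed by $a\times\{\frac14\}$, $b\times\{\frac34\}$ and the vertical segment between them. Identify it with a regular neighborhood of $J\cup\tau\cup U$, matching the two graphs. The framings can be corrected by twisting along meridian disks of the two loops.
\end{proof}

For the rest of this section, $H\subset N$ is any excellent embedding adapted to $J$.

\subsection{Concordance}

\begin{lem}\label{lem:conc}
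The knot $k\subset N\times\{1\}$ bounds a smooth disk in $N\times(0,1]$ that induces the same framing as $\partial H$. Moreover, each $\kappa_m$ is obtained from $J$ by a framed concordance with two births and two saddles.
\end{lem}

\begin{proof}
Start with $l_1=J$. Two parallel copies of $b\times\{1\}$ in $\Sigma\times\{1\}$ bound parallel disks missing $l_1$, so they can be created by two births. Cutting $\Sigma\times\{1\}$ along $b\times\{1\}$ gives a pair of pants disjoint from $l_1$. It provides a saddle that fuses the two new circles into $\partial\Sigma\times\{1\}$. This curve slides along $\partial\Sigma\times I$ to $k$, and we have the required disk.

Slide the curve to $\partial\Delta_2$ instead. The pair of pants $f_m(\Pi_1)$ then provides a saddle that fuses $l_1\cup\partial\Delta_2$ into $\kappa_m$. The surface traced out is an annulus from $J$ to $\kappa_m$.

Each stage is swept out along an orientable surface in $N$, and is framed by a normal vector field of that surface. Consecutive surfaces induce the same framing on their common boundary curves, namely the framing given by $\partial H$. This proves the statements about framings.
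\end{proof}

\subsection{The traces}

\begin{prop}\label{prop:trace}
For every $m$, $W(\kappa_m)\approx W(\kappa_0)$ rel $N\times\{0\}$.
\end{prop}

\begin{proof}
Push $k$ slightly out of $H$, so that it has a tubular neighborhood meeting $H$ exactly in $\partial\Sigma\times I$. Let $Z\subset N\times I$ be the exterior of the disk of Lemma~\ref{lem:conc}. Its upper boundary $\partial_+Z$ is obtained from $N$ by surgery on $k$. We recover $N\times I$ by attaching a $2$-handle to $Z$ along the core $\eta$ of the surgery solid torus, with a certain framing.

The curves $\partial\Sigma\times\{z\}$ bound meridian disks of this solid torus. Hence the embedding of $H$ extends to an embedding $R\subset\partial_+Z$, with $\eta\cap R=\{(0,0)\}\times I$. The manifold $W(\kappa_m)$ is obtained from $Z$ by attaching $2$-handles along the framed link $\kappa_m\cup\eta$.

We first straighten $\kappa_m$ at the expense of $\eta$. Let $\gamma=A\cap\{z=\frac12\}$, framed by $A$. Choose an isotopy $\psi_t$ of $R$, fixed near $\partial R$ and preserving $A$, with $\psi_0=\mathrm{id}$ and $\psi_1(\kappa)=\gamma$. Let $e$ be the framed arc $\psi_1(\eta\cap R)$. Since $\kappa$ separates $\Delta_1$ from $\Delta_2$,
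\begin{equation}\label{eq:once}
\text{$e$ meets each component of $A\setminus\gamma$ once, transversely.}
\end{equation}
The isotopy $f_m\psi_tf_m^{-1}$ extends by the identity to $\partial_+Z$. As $f_m$ preserves $\gamma$ and is the identity near $\eta\cap R$, this isotopy takes $\kappa_m$ to $\gamma$ and $\eta\cap R$ to $f_m(e)$, with their framings. Attach the handle along $\gamma$ first, and let $R'$ be the result of the corresponding surgery on $R$. It suffices to prove the following claim.

\begin{claim}
The framed arcs $f_m(e)$ and $e$ are isotopic in $R'$ rel their ends.
\end{claim}

Write $R=F\times\T$, where $F=\T\times I$ has coordinates $(x,z)$ and the fiber has coordinate $y$. Then $\gamma$ is the fiber over $(\frac12,\frac12)$, with the product framing. Let $O\subset F$ be a small round disk about this point that misses the projection of $e$, and put $F_0=F\setminus\Int O$. Thus
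\[ R'=(F_0\times\T)\cup(\partial O\times D^2). \]
A smooth map $u\colon F_0\to\T$ determines a diffeomorphism $g_u$ of $R'$, which rotates the circle or disk over each point $p$ through $u(p)$.

Let $\phi_0$ be a map like $\phi$, with very short support, and put
\[ u(x,z)=\phi_0(x-2z),\qquad w(x,z)=\phi_0(z). \]
Let $\tilde\phi,\tilde\phi_0\colon\R\to\R$ be the lifts that vanish at $0$. The expression
\[ \tilde\phi(x)-\tilde\phi_0(x-2z)-2\tilde\phi_0(z) \]
is periodic in $x$, so it defines a real-valued function on $F$. This function vanishes near $(0,0)$ and $(0,1)$, the projections of the ends of $e$. Scaling it to zero gives a framed isotopy, rel ends, from $f_m(e)$ to $g_w^{2m}g_u^m(e)$.

The arc $\{z=\frac12\}\cap F_0$ has both ends on $\partial O$, so its preimage in $R'$ is a $2$-sphere. The map $g_w$ is supported in a neighborhood $S^2\times I$ of this sphere, where it is given by a loop of rotations. Since $\pi_1SO(3)=\Z/2$, the map $g_w^2$ is isotopic to the identity rel $\partial R'$. It remains to compare $g_u^m(e)$ with $e$.

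The two halves of $A$ are capped off in $R'$ to disjoint properly embedded disks $D_1$ and $D_2$. The map $g_u$ is a full twist in a thin neighborhood of each. Near $D_i$ use cylindrical coordinates $(\rho,y,s)$, where $\rho$ is a radial coordinate on $D_i$ and $s=x-2z$. Then $g_u$ has the same formula for $i=1$ and $i=2$. However, $\rho$ increases with $z$ on one disk and decreases on the other. So the two coordinate systems are oppositely oriented, and the two twists have opposite handedness.

By \eqref{eq:once}, $e$ passes through each twisting region in a single strand transverse to the disks. A full twist on one strand preserves its isotopy class rel ends, and changes its framing by $\pm1$ according to the handedness. The total change of framing under $g_u^m$ is therefore $m-m=0$. This proves the claim and the proposition.
\end{proof}

\subsection{Hyperbolicity}\label{ssec:hyp}

\begin{prop}\label{prop:link}
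The exterior $E_L$ of the link $L=\kappa\cup l_1\cup l_2$ in $N$ is hyperbolic.
\end{prop}

\begin{proof}
Let $\Theta\subset\partial\Sigma\times I$ be the annulus between $\partial\Delta_1$ and $\partial\Delta_2$. Its core is $k$. The surface
\[ Q=\Pi_1\cup\Theta\cup\Pi_2 \]
is a twice-punctured Klein bottle. Cutting it along $\kappa$ gives a four-punctured sphere $P$, properly embedded in $E_L$. Cutting $E_L$ along $P$ gives the exterior $E_Q$ of $Q$.

Let $\kappa^\pm$ be the push-offs of $\kappa$ in the directions $\pm z$. The curves
\[ \Lambda=l_1\cup l_2\cup\kappa^+\cup\kappa^-, \]
viewed on $\partial E_Q$, divide it into two copies $P'$ and $P''$ of $P$. We let $P'$ be the copy that faces into $H$ along $\Theta$. It lies above $\Pi_2$ and below $\Pi_1$. We regard $k$ as a curve on $P''$. Finally, the rectangle
\[ D=\{x=0,\ \varepsilon\le y\le1-\varepsilon,\ \tfrac14\le z\le\tfrac34\} \]
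meets $Q$ exactly in its boundary, and we view it as a properly embedded disk in $E_Q$.

\begin{claim}\label{clm:collar}
Cutting $H$ along $Q\cup D$ gives two collars $G_1\times I$ and $G_2\times I$. Hence $E_Q$ cut along $D$ is homeomorphic to $E_H$, by a homeomorphism respecting $l_1$, $l_2$ and $k$.
\end{claim}

The arcs $\{x=\frac12+2z\}$ and $\{0\}\times[\frac14,\frac34]$ cut the annulus $F$ into two disks. Let $F_1$ be the one adjacent to $\{z=0\}$. It meets $\{z=0\}$ in one arc of its boundary, and $\{0\}\times[0,\frac14]$ joins that arc to the rest of $\partial F_1$. So $F_1\times\T$ is a collar on the annulus $\T^2\times\{0\}$ cut along $l_1$, and $\{(0,0)\}\times[0,\frac14]$ is a fiber of this collar. Removing $\Int\Delta\times I$ deletes a neighborhood of that fiber. It also cuts a groove along the inner boundary, which does not change the topology. What remains is a collar on $G_1$. The other disk is symmetric, and the claim follows.

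\begin{claim}\label{clm:fill}
The curve $\partial D$ meets $\Lambda$ minimally, in two points of opposite sign on each of $\kappa^+$ and $\kappa^-$. The complement of $\Lambda\cup k\cup\partial D$ in $\partial E_Q$ consists of six annuli, one on each side of each of $l_1$, $l_2$ and $k$.
\end{claim}

The curve $\kappa$ crosses $\{z=\frac14\}$ at $y=\frac16,\frac23$, and it crosses $\{z=\frac34\}$ at $y=\frac13,\frac56$. The disk $D$ lies above $A$ at the first level and below $A$ at the second. So the first two points lie on $\kappa^+$ and the other two on $\kappa^-$, with opposite signs in each pair. They divide $\partial D$ into four arcs.

The arcs $[\frac16,\frac23]\times\{\frac14\}\subset\Pi_1$ and $[\frac13,\frac56]\times\{\frac34\}\subset\Pi_2$ lie on $P''$. They cut it into three annuli, with cores $l_1$, $k$ and $l_2$; see Figure~\ref{fig:A}.

The other two arcs lie on $P'$ and run over $\Theta$. They cut each $\Pi_i$ into a disk and an annulus adjacent to $l_i$, and they cut $\Theta$ into two rectangles. The rectangle on the side $x<0$ is attached to the lower halves of $\partial\Delta_1$ and $\partial\Delta_2$, so it joins the disk in $\Pi_2$ to the annulus in $\Pi_1$. The other rectangle joins the disk in $\Pi_1$ to the annulus in $\Pi_2$. Thus $P'$ is cut into two annuli. In particular there are no bigons, and the claim follows.

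\medskip

Since $P$ is planar, a closed curve on $\partial E_Q$ that misses $\Lambda$ is homologous to a combination of components of $\Lambda$. Claim~\ref{clm:fill} therefore gives the first of the following facts. It gives the second on passing to geodesic representatives.
\begin{itemize}
\item[(a)] A closed curve on $\partial E_Q$ disjoint from $\Lambda$ has algebraic intersection number zero with $\partial D$.
\item[(b)] An essential simple closed curve on $\partial E_Q$ that is disjoint from $\Lambda$, and can be isotoped off $\partial D$, is isotopic to $l_1$, $l_2$ or $k$.
\end{itemize}
By Claim~\ref{clm:collar}, $E_Q$ is $E_H$ with a $1$-handle attached. So $E_Q$ is irreducible, it contains no incompressible torus, and $\pi_1E_H$ injects into $\pi_1E_Q$.

\begin{claim}\label{clm:annuli}
The surfaces $P'$ and $P''$ are incompressible in $E_Q$. Every properly embedded incompressible annulus in $E_Q$ that misses $\Lambda$ is $\partial$-parallel.
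\end{claim}

Let $B\subset E_Q$ be an essential disk or an incompressible annulus. Isotope it, ignoring $\Lambda$, so that $\partial B$ meets $\partial D$ minimally and $B\cap D$ contains no circles. We first show that no arc of $B\cap D$ cuts a disk off $B$.

Let $D^\pm\subset\partial E_H$ be the two copies of $D$. An outermost such disk would lie in $E_H$, which is $\partial$-irreducible. So an arc of $\partial B$, together with an arc of (say) $\partial D^+$, would bound a disk $\Omega\subset\partial E_H\setminus\Int D^+$. By minimality, $\Omega$ contains $D^-$. Every arc of $\partial B$ leaving $\partial D^-$ stays in $\Omega$, and by minimality it ends on $\partial D^+$. Then $\partial B$ has more endpoints on $\partial D^+$ than on $\partial D^-$, which is impossible.

Consequently every essential disk can be isotoped off $D$. It is then either parallel to $D$, or it cuts off a solid torus with meridian disk $D$. By (b), a compressing disk for $P'$ or $P''$ would have boundary isotopic to $l_1$, $l_2$ or $k$. These curves are nontrivial in $\pi_1E_H$, so there is no such disk.

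Now let $B$ be an annulus as in the claim, and suppose it is not $\partial$-parallel. If $B$ still meets $D$, it does so in spanning arcs of $B$. An outermost arc on $D$ then $\partial$-compresses $B$ to a disk $D'$, which we push off $B$. The disk $D'$ is essential, since otherwise $B$ would be compressible or $\partial$-parallel. After an isotopy, $D'$ is therefore equal to $D$, or cuts off a solid torus with meridian disk $D$. By (a), the incompressible annulus $B$ cannot lie in such a solid torus. So in all cases $B$ can be isotoped off $D$.

Then $B$ is parallel in $E_H$ to an annulus $B'\subset\partial E_H$. By (b), each component of $\partial B$ is isotopic to $l_1$, $l_2$ or $k$ in $\partial E_Q$, and hence in $\partial E_Q\setminus\partial D$. These three curves are pairwise non-isotopic in $\partial E_H$, so both components are isotopic to the same one. They therefore cobound an annulus that misses $\partial D$. This annulus is $B'$, because $\partial E_H$ has genus two. So $B$ is $\partial$-parallel in $E_Q$, a contradiction. The claim is proved.

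\medskip

It follows that $P$ is incompressible and $E_L$ is irreducible. Let $T\subset E_L$ be an incompressible torus meeting $P$ minimally. It cannot lie in $E_Q$, so $P$ cuts it into incompressible annuli. Each is parallel to an annulus in $\partial E_Q$. By minimality the latter annulus contains a component of $\Lambda$, and it contains only one, since no two components are parallel. Hence the curves $T\cap P$ are peripheral in $P$, and all the pieces of $T$ can be pushed into a collar of $\partial E_L$. So $T$ is $\partial$-parallel.

Finally, $\pi_1E_L$ contains the closed genus two surface group $\pi_1\partial E_H$. This is impossible for a Seifert fibered space with boundary. Thurston's hyperbolization theorem for Haken manifolds \cite{Thurston82} completes the proof.
\end{proof}

The same decomposition describes the surgered manifold. Let $H(\kappa)$ be the result of surgery on the framed knot $\kappa\subset H$.

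\begin{lem}\label{lem:book}
The manifold $H(\kappa)$ is irreducible and $\partial$-irreducible, and it contains no incompressible torus. Each boundary curve of an essential annulus in $H(\kappa)$ is isotopic to $l_1$, $l_2$ or $k$.
\end{lem}

\begin{proof}
In $H(\kappa)$ the surface $P$ is capped off to an annulus $\widehat P$, whose regular neighborhood is a solid torus $V$. By Claim~\ref{clm:collar}, the complement of $V$ is built from $G_1\times I$ and $G_2\times I$ by attaching the $1$-handle $D\times I$, and then $2$-handles along $\kappa^+$ and $\kappa^-$.

Each $2$-handle runs twice over the $1$-handle. So the three handles together form a product $S\times I$, where $S$ is a disk with two bands. One end of this product lies on the inner boundary of each collar $G_i\times I$. By Claim~\ref{clm:fill}, its complement there is a collar of the three boundary circles. Hence the complement of $V$ is a product $G\times I$ with ends $G_1$ and $G_2$. It is glued to $V$ along the three annuli $\partial G\times I$, which are longitudinal on $V$.

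An essential disk crosses these annuli at least twice in $G\times I$, and at least three times in $V$. So the annuli are incompressible and $\partial$-incompressible. The usual innermost circle and outermost arc arguments now show that $H(\kappa)$ is irreducible and $\partial$-irreducible. An incompressible annulus in $G\times I$ with boundary on $\partial G\times I$ is parallel into $\partial G\times I$. Thus an incompressible torus could be isotoped into $V$ or $G\times I$, which is impossible.

An essential annulus meeting $\partial G\times I$ minimally has no arcs of intersection with it. Indeed, such arcs would be spanning arcs, and would give an essential disk in $V$ that crosses the three annuli only twice. So its boundary misses $l_1\cup l_2\cup k$. These curves form a pants decomposition of $\partial H$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{ssec:proof}

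Take any excellent embedding adapted to $J$; one exists by Lemma~\ref{lem:exist}. Parts (1) and (2) are Lemma~\ref{lem:conc} and Proposition~\ref{prop:trace}.

The twist $f_m$ extends by the identity to a diffeomorphism of the exterior of $l_1\cup l_2$ in $N$, taking $\kappa$ to $\kappa_m$. So the exterior of $\kappa_m$ is obtained from $E_L$ by filling along $l_1$ and $l_2$ with slopes $\pm1/m$ and $\mp1/m$, relative to the framing given by $\partial H$. We apply Proposition~\ref{prop:link} and Thurston's hyperbolic Dehn surgery theorem \cite{ThurstonNotes,NZ}. For large $|m|$ these fillings are hyperbolic. Their volumes are strictly less than that of $E_L$, and converge to it as $|m|\to\infty$. This gives (3).

The surgered manifold is $E_H\cup H(\kappa)$. By Lemma~\ref{lem:book}, both pieces are irreducible, $\partial$-irreducible and atoroidal, and $E_H$ has no essential annulus. So the union is Haken and atoroidal. It is not Seifert fibered, since otherwise $\partial H$ would be horizontal and $E_H$ would be an $I$-bundle. Hence it is hyperbolic \cite{Thurston82}, which is (4). \qed

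\section{One knot for all framings}\label{sec:all}

We now take $N=S^3$. We show that the families of Section~\ref{sec:one}, for the different framings of $J$, can be chosen so that their traces are the traces of a single knot $K$.

\subsection{Construction of $K$}

Fix an excellent embedding $\iota_0\colon H\to S^3$ adapted to $J$ with framing $0$, and identify $H$ with its image. The arc $\beta=\Sigma\cap\{y=0\}$ meets $a$ once and misses $b$. Let $c$ be the boundary of the disk $\beta\times I$, pushed slightly out of $H$. Then $c$ is a meridian of $l_1$ in the complement of $b\times\{1\}$.

Let $\iota_n$ be obtained from $\iota_0$ by $n$ right-handed full twists along $\beta\times I$, that is, by $(-1/n)$-surgery on $c$. It has the same image as $\iota_0$, so it is excellent, and it is adapted to $J$ with framing $n$. Put
\[ K_{n,m}=\iota_n(\kappa_m). \]
By Lemma~\ref{lem:conc}, this knot carries the framing $n$.

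Regard $c$ as a dotted circle. Then $H$ lies in $M_c(0)=\partial(S^1\times B^3)$.

\begin{lem}\label{lem:cancel}
The framed knots $\kappa$ and $l_1$ are isotopic in $M_c(0)$.
\end{lem}

\begin{proof}
Cutting $H$ along $\beta\times I$ leaves an unknotted solid torus with preferred longitude $b\times\{1\}$. Its exterior is $E_H$ with a $2$-handle attached along $\partial(\beta\times I)$. Hence $b\times\{1\}$ lies in the normal closure of $\partial(\beta\times I)$ in $\pi_1E_H$.

The curve $\partial(\beta\times I)$ is a preferred longitude of $c$, and $c$ lies in a collar of $\partial H$. Thus $0$-surgery on $c$ turns $E_H$ into the union of $E_H$, this same $2$-handle, and a $1$-handle, and it leaves $\partial H$ unchanged away from $\partial(\beta\times I)$. It follows that $b\times\{1\}$ is null-homotopic in $M_c(0)\setminus\Int H$. So is $k$, which is homotopic in $\partial H$ to the commutator of $a\times\{1\}$ and $b\times\{1\}$.

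By Dehn's lemma, $k$ bounds a disk in $M_c(0)\setminus\Int H$. The embedding of $H$ therefore extends to an embedding of $R$ in $M_c(0)$. There $\kappa$ is isotopic to $l_1$ along $A$.
\end{proof}

A $2$-handle along $l_1$ cancels the $1$-handle $c$. By Lemma~\ref{lem:cancel}, so does a $2$-handle along $\kappa$. Writing $h(\cdot)$ for a $2$-handle along a framed knot, we obtain two $4$-balls
\[ B_0=(S^1\times B^3)\cup h(l_1),\qquad B_1=(S^1\times B^3)\cup h(\kappa). \]
Let $\mu$ be a small meridian of $c$. Sliding $\mu$ over $l_1$ and cancelling shows that $\mu\subset\partial B_0$, suitably oriented, is the knot $J$.

\begin{defn}
Let $K$ be the knot $\mu$ in $\partial B_1\approx S^3$.
\end{defn}

\begin{lem}\label{lem:K}
The knot $K$ is concordant to $J$ and is hyperbolic.
\end{lem}

\begin{proof}
The unknot $b\times\{1\}$ is split from $l_1\cup c$. So the concordance from $l_1$ to $\kappa$ in Lemma~\ref{lem:conc} can be chosen to avoid a neighborhood of $c\cup\mu$ at every level. We view it in $M_c(0)\times I$, and write
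\[ B_1=(S^1\times B^3)\cup(M_c(0)\times I)\cup h(\kappa). \]
The concordance and the core of $h(\kappa)$ form a disk bounded by $l_1$, which induces the given framing. The union of $S^1\times B^3$ with a thin neighborhood of this disk is a copy of $B_0$ in the interior of $B_1$. By the disk theorem \cite{Palais}, $B_1\setminus\Int B_0\approx S^3\times I$. The annulus $\mu\times I$ is then a concordance from $J$ to $K$.

In $M_c(0)$ the curve $\mu$ is isotopic, away from $H$, to the core of the surgery solid torus. So the exterior of $K$ is the exterior of $c$ in $E_H\cup H(\kappa)$. Move $c$ back onto $\partial H$. Then the twice-punctured torus $\partial H\setminus c$ cuts the exterior of $K$ into $E_H$ and $H(\kappa)$, and it is incompressible by Lemma~\ref{lem:book}.

An incompressible torus meeting this surface minimally is cut by it into annuli. The annuli in $E_H$ are $\partial$-parallel, so by minimality all curves of intersection are parallel to $c$. Since $c$ meets $l_1$ once, it is not isotopic to $l_1$, $l_2$ or $k$. By Lemma~\ref{lem:book}, the annuli in $H(\kappa)$ are then $\partial$-parallel as well. Hence the torus is peripheral. The group of $K$ contains $\pi_1\partial E_H$, so $K$ is neither trivial nor a torus knot. Therefore $K$ is hyperbolic \cite{Thurston82}.
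\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $n\in\Z$, give $\mu$ the framing $n$, and consider
\[ X=(S^1\times B^3)\cup h(\kappa)\cup h(\mu). \]
Cancelling the $1$-handle against $h(\mu)$ puts $n$ full twists in the strands through $c$, so $X\approx X_{K_{n,0}}(n)$. On the other hand, $X=B_1\cup h(\mu)$ is a trace of $K$. Its framing is $n$, because $X$ has intersection form $(n)$. Applying Proposition~\ref{prop:trace} to $\iota_n$, we obtain
\[ X_{K_{n,m}}(n)\approx X_{K_{n,0}}(n)\approx X_K(n)\qquad\text{for all } m\in\Z. \]

The knot $K$ does not depend on $n$, and by Lemma~\ref{lem:K} it is hyperbolic and concordant to $J$. By Subsection~\ref{ssec:proof}, every $K_{n,m}$ is concordant to $J$, and for each $n$ there are infinitely many distinct hyperbolic knots among the $K_{n,m}$.

Finally, the exterior of every $K_{n,m}$ is a Dehn filling of the exterior of the fixed link $\kappa\cup l_1\cup l_2\cup c$. Simplicial volume does not increase under Dehn filling, and for hyperbolic manifolds it is proportional to volume \cite[Section 6.5]{ThurstonNotes}. This gives a bound $v$ independent of $n$ and $m$. \qed

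\bigskip

Theorem~\ref{thm:main} shows that, for every $n$, a family of bounded volume obtained by annulus twisting can have a common $n$-trace. We have not decided whether the particular first family of \cite{AJLO} does. Also, although $K$ is independent of $n$, the family $\{K_{n,m}\}_{m\in\Z}$ depends on $n$. So our construction does not answer the following form of a question of Kegel and Piccirillo \cite{KP}.

\begin{question}
Is there an infinite family of knots with a common $n$-trace for two different values of $n$?
\end{question}

\end{document}
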